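\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\di}{\diamondsuit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{condition}{AFP-condition relative to $L$}

\title[Minkowski content: a short proof]{On the Minkowski content with lower-dimensional structuring element: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a compact convex subset of a linear subspace $L$ of $\R^n$. Kiderlen and Rataj showed that a compact, countably $\cH^{n-1}$-rectifiable set has a $Q$-Minkowski content, given by an anisotropic surface integral, if it satisfies a density condition relative to $L$. We give a short proof of this theorem that uses no earlier result on Minkowski contents. The content of a compact piece of a Lipschitz graph is computed by dominated convergence, for all dimensions of $Q$ at once, and the rest of the set is controlled by an elementary covering estimate. The argument also applies to sets of infinite Hausdorff measure, and an example shows that the density condition allows such sets.
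\end{abstract}

\maketitle

\section{Introduction}

Let $E\oplus Q$ be the Minkowski sum of two compact sets $E,Q\subset\R^n$, and let $\lambda_n$ be Lebesgue measure. This note concerns the limit
\[
\cM_Q(E)=\lim_{r\to0_+}\frac1{2r}\lambda_n(E\oplus rQ),
\]
the \emph{$Q$-Minkowski content} of $E$ with \emph{structuring element} $Q$. If $Q$ is convex and $E$ is a hypersurface with unit normal $\nu_E$, the thickness of $E\oplus rQ$ near $x\in E$ is about $r$ times the width of $Q$ in direction $\nu_E(x)$. The expected value of the limit is therefore
\begin{equation}\label{eq:I}
I_Q(E):=\int_E h(\di Q,\nu_E(x))\,\cH^{n-1}(dx),
\end{equation}
where $h$ denotes the support function and $\di Q=\frac12(Q\oplus(-Q))$.

For the Euclidean ball $Q=B^n$, Federer \cite[Theorem~3.2.39]{Federer} proved $\cM_Q(E)=I_Q(E)$ for closed $(n-1)$-rectifiable sets. A compact set that is only countably $\cH^{n-1}$-rectifiable requires a further hypothesis. Ambrosio, Fusco and Pallara \cite[Theorem~2.104]{AFP} showed that a uniform lower density bound suffices, and Lussardi and Villa \cite[Theorem~3.4]{LV} carried this over to convex $Q$ with interior points. For $Q$ contained in a $k$-dimensional linear subspace $L$, Kiderlen and Rataj \cite{KR} relaxed the density bound as follows.

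\begin{condition}
For some $\gamma>0$ and some Radon measure $\mu\ll\cH^{n-1}$ on $\R^n$,
\begin{equation}\label{eq:AFP}
\mu(B(x,s))\ge\gamma s^{k-1}\lambda_{n-k}\big(p_{L^\perp}(E\cap B(x,s))\big),\qquad x\in E,\ 0<s<1,
\end{equation}
where $p_{L^\perp}$ is the orthogonal projection onto $L^\perp$.
\end{condition}

For $k=n$ this is the bound $\mu(B(x,s))\ge\gamma s^{n-1}$ of \cite{AFP}. The main theorem of Kiderlen and Rataj \cite[Theorem~8]{KR} says that $\cM_Q(E)=I_Q(E)$ for every nonempty compact convex $Q\subset L$, if $E$ is compact, countably $\cH^{n-1}$-rectifiable and satisfies this condition. It is Theorem~\ref{thm:main} below.

The original proof has three parts. The lower bound \cite[Lemma~6]{KR} is obtained by slicing $E$ parallel to $Q$, applying a result of \cite{LV} in each slice, and reassembling the slices with the coarea formula. A second result of \cite{LV} yields the formula for compact $(n-1)$-rectifiable sets \cite[Lemma~7]{KR}. The upper bound then follows from a Besicovitch covering argument, in which an exhaustion of $E$, a thickening of $Q$ and the covering radius are balanced against each other. Fry\v s \cite{Frys} has since extended the theorem to arbitrary codimension, for sets of finite Hausdorff measure. He first treats $C^1$ graphs with full-dimensional $Q$, and follows the scheme of \cite{KR} in the general case.

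We stay in codimension one and simplify the proof in two ways. First, we compute the content of a compact subset of a Lipschitz graph directly, as the limit of an integral of lengths of vertical sections (Lemma~\ref{lem:graph}). The point is that two segments in $Q$ already produce almost the whole section, and along a segment the holes in the set are negligible by the one-dimensional density theorem. The dimension of $Q$ plays no role here. This one computation takes the place of both lemmas of \cite{KR}, of the slicing, and of the results from \cite{LV} behind them.

Second, we sort the points of $E$ into three classes by their distance from a finite union $K$ of such pieces. This bounds the upper content of $E$ by
\[
I_Q(K)+c\,\mu(E\setminus K),
\]
with $c$ independent of $K$, and no parameters have to be balanced. It also makes the size of $\cH^{n-1}(E)$ irrelevant. The theorem is stated in \cite{KR} without the assumption $\cH^{n-1}(E)<\infty$, but the last limit in its proof uses this assumption, and \cite{Frys} quotes the theorem with it.

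The remaining ingredients are known. Exhausting $E$ by compact pieces and estimating the rest by $\mu$ is the strategy of \cite{AFP}. The covering estimate (Lemma~\ref{lem:cover}) isolates the cylinder bound in the proof of \cite[Theorem~8]{KR}. We prove it with a maximal separated set instead of Besicovitch's theorem, a standard device that is also used for this purpose in \cite{Frys}.

Section~\ref{sec:prelim} fixes notation and lists the textbook facts we need. Graphs are treated in Section~\ref{sec:graph}, and the theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:example} contains an example with $\cH^{n-1}(E)=\infty$.

\section{Notation and Preliminaries}\label{sec:prelim}

Balls $B(x,s)=x+sB^n$ are closed, and $\kappa_k$ is the volume of the $k$-dimensional unit ball. As usual, $\lambda_0$ is counting measure and $\kappa_0=1$. The segment with endpoints $a$ and $b$ is $[a,b]$. For a nonempty compact convex set $Q$ and $v\in\R^n$,
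\[
2h(\di Q,v)=\max_{a,b\in Q}\langle a-b,v\rangle .
\]

\subsection{Lipschitz graphs}
A \emph{Lipschitz graph} is a set that has the form $\{(y,f(y)):y\in\R^{n-1}\}$ in suitable orthonormal coordinates, with $f:\R^{n-1}\to\R$ Lipschitz. By Rademacher's theorem, the vector $N(y)=(-\nabla f(y),1)$ exists for almost all $y$. The graph has unit normal $N(y)/\|N(y)\|$ and surface element $\|N(y)\|\,dy$; see \cite[Sections~2.10 and 2.11]{AFP}. Thus, if $K$ is the part of the graph above a compact set $D\subset\R^{n-1}$, then $\cH^{n-1}(K)<\infty$ and
\begin{equation}\label{eq:graphI}
I_Q(K)=\int_D h(\di Q,N(y))\,dy .
\end{equation}

\subsection{Rectifiable sets}\label{sec:rect}
A compact set $E\subset\R^n$ is \emph{countably $\cH^{n-1}$-rectifiable} if countably many Lipschitz images of $\R^{n-1}$ cover $\cH^{n-1}$-almost all of it. In this case there are pairwise disjoint compact sets $E_1,E_2,\ldots\subset E$, possibly empty and each contained in a Lipschitz graph, such that
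\begin{equation}\label{eq:decomp}
\cH^{n-1}\Big(E\setminus\bigcup_iE_i\Big)=0;
\end{equation}
see \cite[Section~2.9]{AFP}. On $E_i$, the normal $\nu_E$ is the normal of the corresponding graph. Up to sign and null sets it does not depend on the decomposition \cite[Definition~2.86 and Remark~2.87]{AFP}, so \eqref{eq:I} is well defined even if $\cH^{n-1}(E)=\infty$. This agrees with the definition in \cite{KR}: the approximate tangent cone $\Tan^{n-1}(E,x)$ contains $\Tan^{n-1}(E_i,x)$, so it equals $\nu_E(x)^\perp$ at almost every point where it is a hyperplane.

\section{Compact subsets of Lipschitz graphs}\label{sec:graph}

The following statement is a special case of \cite[Lemma~7]{KR} and, for full-dimensional $Q$, goes back to \cite[Lemma~3.3]{LV}. We give a direct proof.

\begin{lemma}\label{lem:graph}
If $K$ is a compact subset of a Lipschitz graph, then $\cM_Q(K)=I_Q(K)$ for every nonempty compact convex set $Q\subset\R^n$.
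\end{lemma}

\begin{proof}
Translating $Q$ changes neither side, so let $0\in Q$. Choose coordinates with $K=\{(y,f(y)):y\in D\}$ as above, and write $q=(q',q_n)\in\R^{n-1}\times\R$. For $y\in\R^{n-1}$ and $0<r<1$ put
\[
Q_{y,r}=\{q\in Q: y-rq'\in D\},\qquad
g_{y,r}(q)=q_n+\frac{f(y-rq')-f(y)}{r}.
\]
A point $(y,t)$ lies in $K\oplus rQ$ exactly when $t\in f(y)+r\,g_{y,r}(Q_{y,r})$. Hence Fubini's theorem gives
\[
\frac1r\lambda_n(K\oplus rQ)=\int_{\R^{n-1}}\ell_r(y)\,dy,\qquad
\ell_r(y):=\lambda_1\big(g_{y,r}(Q_{y,r})\big).
\]
Each $g_{y,r}$ is Lipschitz with constant $M=1+\Lip f$, so $\ell_r\le M\diam Q$. The functions $\ell_r$ vanish outside a common bounded set. If $y\notin D$, then $\ell_r(y)=0$ for small $r$, as $D$ is closed. By dominated convergence and \eqref{eq:graphI}, it remains to show that
\begin{equation}\label{eq:fibre}
\lim_{r\to0_+}\ell_r(y)=2h(\di Q,N(y))\qquad\text{for almost all }y\in D.
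\end{equation}

Let $S$ be a countable dense subset of $Q$. For almost all $y\in D$, the function $f$ is differentiable at $y$ and, for every $a\in S$,
\begin{equation}\label{eq:density}
\cH^1\big([0,a]\setminus Q_{y,r}\big)
=\frac{\|a\|}{r}\,\lambda_1\big(\{s\in[0,r]:y-sa'\notin D\}\big)\to0
\end{equation}
as $r\to0_+$. Indeed, \eqref{eq:density} is trivial if $a'=0$. Otherwise it follows from Lebesgue's density theorem on the lines parallel to $a'$, together with Fubini's theorem. Fix such a point $y$.

By differentiability, $g_{y,r}\to\langle\,\cdot\,,N(y)\rangle$ uniformly on $Q$. Therefore
\[
\ell_r(y)\le\diam g_{y,r}(Q)\to 2h(\di Q,N(y)).
\]
For the opposite bound, let $a,b\in S$ and $P=[0,a]\cup[0,b]\subset Q$. The image $g_{y,r}(P)$ is an interval containing $g_{y,r}(a)$ and $g_{y,r}(b)$, and the image of $P\setminus Q_{y,r}$ has measure at most $M\cH^1(P\setminus Q_{y,r})$. So, by \eqref{eq:density},
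\[
\ell_r(y)\ge g_{y,r}(a)-g_{y,r}(b)-M\cH^1(P\setminus Q_{y,r})\to\langle a-b,N(y)\rangle .
\]
The supremum of the last expression over $a,b\in S$ is $2h(\di Q,N(y))$. This proves \eqref{eq:fibre}.
\end{proof}

\section{Sufficiency of the relative AFP-condition}\label{sec:main}

Inequality \eqref{eq:AFP} is used only in the next lemma, which does not involve rectifiability.

\begin{lemma}\label{lem:cover}
Let $L\subset\R^n$ be a $k$-dimensional linear subspace, let $Q\subset L$ be compact, and let the compact set $E\subset\R^n$ satisfy \eqref{eq:AFP}. Then there is a constant $c<\infty$ such that
\[
\frac1{2r}\lambda_n(F\oplus rQ)\le c\,\ep^{1-k}\mu(F\oplus\ep rB^n)
\]
for all compact $F\subset E$, $0<r<1$ and $0<\ep\le1$.
\end{lemma}

\begin{proof}
Put $s=\ep r$ and take a maximal family of points $x_j\in F$ with mutual distances greater than $s$. It is finite, and the balls $B_j=B(x_j,s)$ cover $F$. No point $z$ lies in more than $3^n$ of them, because the corresponding balls $B(x_j,s/2)$ are disjoint and contained in $B(z,3s/2)$. Hence $\sum_j\mu(B_j)\le3^n\mu(F\oplus sB^n)$.

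Choose $R>0$ with $Q\subset RB^n$. The projection of $(E\cap B_j)\oplus rQ$ onto $L$ lies in a ball of radius $(1+R)r$. Since $Q\subset L$, its projection onto $L^\perp$ lies in $p_{L^\perp}(E\cap B_j)$. Thus \eqref{eq:AFP} gives
\[
\lambda_n\big((E\cap B_j)\oplus rQ\big)\le\kappa_k(1+R)^kr^k\,\gamma^{-1}s^{1-k}\mu(B_j).
\]
Summing over $j$ proves the claim with $c=3^n\kappa_k(1+R)^k/(2\gamma)$.
\end{proof}

\begin{theorem}[Kiderlen and Rataj]\label{thm:main}
Let $L\subset\R^n$ be a linear subspace of dimension $k\in\{0,\ldots,n\}$. Suppose that $E\subset\R^n$ is compact, countably $\cH^{n-1}$-rectifiable, and satisfies the AFP-condition relative to $L$. Then, for every nonempty compact convex set $Q\subset L$, the content $\cM_Q(E)$ exists and
\[
\cM_Q(E)=\int_Eh(\di Q,\nu_E(x))\,\cH^{n-1}(dx)<\infty.
\]
\end{theorem}

\begin{proof}
Fix $m\in\N$ and let $K=E_1\cup\dots\cup E_m$, with $E_i$ as in Subsection~\ref{sec:rect}. If $C$ is any nonempty compact convex set, the sets $E_1\oplus rC,\dots,E_m\oplus rC$ are pairwise disjoint for small $r$. So Lemma~\ref{lem:graph} yields
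\begin{equation}\label{eq:K}
\cM_C(K)=I_C(K).
\end{equation}

Let $d(x)$ be the distance of $x\in\R^n$ from $K$, with $d=\infty$ if $K=\emptyset$. For $\ep,r\in(0,1)$, the set $E$ is the union of the compact sets
\[
F_1=E\cap\{d\le2\ep r\},\qquad
F_2=E\cap\{2\ep r\le d\le2r\},\qquad
F_3=E\cap\{d\ge2r\}.
\]
With $C=Q\oplus2\ep B^n$ we have
\begin{align*}
F_1\oplus rQ&\subset K\oplus rC,\\
F_2\oplus\ep rB^n&\subset\{0<d\le3r\},\\
F_3\oplus rB^n&\subset(E\oplus rB^n)\setminus K.
\end{align*}
Apply Lemma~\ref{lem:cover} to $F_2$ with the given $\ep$, and to $F_3$ with $1$ in place of $\ep$. This gives
\[
\frac{\lambda_n(E\oplus rQ)}{2r}\le\frac{\lambda_n(K\oplus rC)}{2r}
+c\,\ep^{1-k}\mu\big(\{0<d\le3r\}\big)
+c\,\mu\big((E\oplus rB^n)\setminus K\big).
\]
Let $r\to0_+$. By \eqref{eq:K}, the first term on the right tends to $I_C(K)=I_Q(K)+2\ep\cH^{n-1}(K)$. The sets in the other two terms are bounded and decrease to $\emptyset$ and $E\setminus K$, respectively. As $\mu$ is a Radon measure, these terms tend to $0$ and $c\,\mu(E\setminus K)$.

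Next let $\ep\to0_+$, using $\cH^{n-1}(K)<\infty$. We obtain the last inequality in
\[
I_Q(K)\le\liminf_{r\to0_+}\frac{\lambda_n(E\oplus rQ)}{2r}
\le\limsup_{r\to0_+}\frac{\lambda_n(E\oplus rQ)}{2r}
\le I_Q(K)+c\,\mu(E\setminus K),
\]
and the first one follows from \eqref{eq:K} because $K\subset E$. In particular, the upper limit is finite.

Finally, let $m\to\infty$. By \eqref{eq:decomp} and monotone convergence, $I_Q(K)\to I_Q(E)$. Since $\mu\ll\cH^{n-1}$ and $\mu(E)<\infty$, \eqref{eq:decomp} also gives $\mu(E\setminus K)\to0$. Hence $\cM_Q(E)=I_Q(E)$.
\end{proof}

For $k=n$, this also reproves \cite[Theorem~3.4]{LV} and the codimension-one case of \cite[Theorem~2.104]{AFP}. The application to the outer Minkowski content in \cite[Corollary~10]{KR} follows from Theorem~\ref{thm:main} exactly as in that paper.

\section{An example}\label{sec:example}

The hypotheses of Theorem~\ref{thm:main} do not imply $\cH^{n-1}(E)<\infty$. In $\R^3$, let $L=\R^2\times\{0\}$ and $Q=B^3\cap L$. Put $E=T\cup\Sigma$, where
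\[
T=[0,1]^2\times\big\{0,1,\tfrac12,\tfrac13,\ldots\big\}
\]
and $\Sigma$ is a unit sphere at distance greater than $1$ from $T$. Then $E$ is compact and countably $\cH^2$-rectifiable, and $\cH^2(E)=\infty$.

Condition \eqref{eq:AFP} holds with $\gamma=1$ and $\mu=\cH^2(\Sigma\cap\,\cdot\,)$. For $x\in T$ its right-hand side vanishes, as $p_{L^\perp}(T)$ is countable. For $x\in\Sigma$ the left-hand side is $\pi s^2$ and the right-hand side is at most $2s^2$. The theorem thus gives $\cM_Q(E)=I_Q(\Sigma)=\pi^2$.

On the other hand, $I_C(E)=\infty$ for every compact convex set $C$ with interior points. An upper bound in terms of $I_C(E)$, with $C$ a thickening of $Q$, therefore gives no information here. In the proof above, the thickening is removed while $K$ is still fixed, so this difficulty does not arise.

\end{document}
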